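\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\e}{{\sf e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Comp}{{\rm Comp}}
\newcommand{\Ke}{{\rm Ke}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\RIP}{{\rm RIP}}
\newcommand{\PIP}{{\rm PIP}}
\DeclareMathOperator{\lip}{lip}
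\DeclareMathOperator{\Lip}{Lip}

\title[Characterizing the independence on $p$ of weak gradients]{A necessary and sufficient first-order condition for the independence on $p$ of weak gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli and Nobili showed that minimal weak upper gradients do not depend on the exponent on spaces with the Bounded Interpolation Property. We weaken this property to one that is necessary and sufficient, on every metric measure space and for every pair of exponents in $[1,\infty)$.

We also give a criterion that involves neither optimal plans nor geodesics and is tested only along a sequence of scales. Two examples show that independence is not a bi-Lipschitz invariant, and that without doubling it does not follow from the $(1,1)$-Poincar\'e inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

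A function $f$ on a metric measure space $(\X,\sfd,\mm)$ has a minimal weak upper gradient $|Df|_p$ for each exponent $p$ such that it lies in the Sobolev class $S^p_{loc}(\X)$ \cite{Ch,Sh,AGS}. If $p_1<p_2$, then $S^{p_2}_{loc}(\X)\subset S^{p_1}_{loc}(\X)$, and on the smaller class
\begin{equation}\label{eq:mono}
|Df|_{p_1}\le |Df|_{p_2}\qquad\mm\text{-a.e.}
\end{equation}
Two phenomena stand in the way of a converse:
\begin{itemize}
\item[i)] the inequality \eqref{eq:mono} can be strict on a set of positive measure \cite{DS};
\item[ii)] a function $f\in W^{1,p_1}(\X)$ with $f,|Df|_{p_1}\in L^{p_2}(\mm)$ can lie outside $W^{1,p_2}(\X)$ \cite{KKST,AGS}.
\end{itemize}
For $1\le p_1<p_2<\infty$ and $\Lambda\ge1$, we say that $\X$ satisfies $\Ind_\Lambda(p_1,p_2)$ if
\begin{equation}\label{eq:ind}
f\in S^{p_1}_{loc}(\X),\ \ |Df|_{p_1}\in L^{p_2}_{loc}(\mm)
\quad\Longrightarrow\quad
f\in S^{p_2}_{loc}(\X),\ \ |Df|_{p_2}\le\Lambda|Df|_{p_1}\ \ \mm\text{-a.e.}
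\end{equation}
Thus $\Ind_1(p_1,p_2)$ excludes both phenomena. It is known to hold for all $1<p_1<p_2<\infty$ in the following cases:
\begin{itemize}
\item[-] on doubling spaces with a $(1,1)$-Poincar\'e inequality \cite{Ch,KKST};
\item[-] on ${\rm RCD}(K,\infty)$ spaces \cite{GH};
\item[-] on spaces with the Bounded Interpolation Property (BIP), by the main theorem of Gigli and Nobili \cite[Theorem 3.9]{GN}. This property asks, for every $q\in(1,\infty)$, that any two boundedly supported probability densities bounded by $M$ be joined by a $W_q$-optimal plan of geodesics whose marginals have density at most $CM$. Here $C$ depends only on $q$ and on a bound for the diameter of the union of the supports.
\end{itemize}
None of these conditions is necessary: a Cantor set satisfies none of them, although all its weak gradients vanish. In this paper we determine the exact condition. Writing $q_i$ for the conjugate of $p_i$, our results are the following.
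\begin{itemize}
\item[a)] \emph{On every metric measure space, $\Ind_\Lambda(p_1,p_2)$ is equivalent to an interpolation property} (Theorem \ref{thm:main}). Up to an arbitrarily small error, the end marginals of each $q_2$-test plan must be joined by a $q_1$-test plan, with the compression multiplied at most by a constant and the $q_2$-energy at most by $\Lambda^{q_2}$. The (BIP) is a special case with $\Lambda=1$, and $p_1=1$ is allowed.
\item[b)] Phenomenon ii) is absent if and only if $\Ind_\Lambda(p_1,p_2)$ holds for some $\Lambda$. If $p_1>1$ and $W^{1,p_1}(\X)$ is reflexive, then $\Lambda$ improves to $1$ (Theorem \ref{thm:lambda}).
\item[c)] To verify $\Ind_\Lambda$ for all pairs of exponents it is enough, along one sequence of scales $h\to0$, to move a fixed fraction of any mass displaced by at most $h$ through curves of length at most $\Lambda h$, with bounded congestion (Theorem \ref{thm:pip}). In particular, the (BIP) for a \emph{single} $q\in[1,\infty]$ gives independence on the whole range $[1,\infty)$ (Corollary \ref{cor:one}).
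\item[d)] A change of distance with bi-Lipschitz constant arbitrarily close to $1$ can destroy $\Ind_1$ (Theorem \ref{thm:bilip}). Hence i) can occur without ii), and the factor $\Lambda$ cannot be removed from the results above.
\item[e)] Both i) and ii) occur on a proper geodesic space that satisfies the $(1,1)$-Poincar\'e inequality on all balls (Theorem \ref{thm:poinc}). So the (BIP) cannot be replaced by this inequality, which it implies in weak form \cite{GN,R}.
\end{itemize}

The sufficiency in a) uses the polygonal approximation of \cite{GN}, but needs no compactness of plans. The necessity rests on a duality between plans and weak gradients. For a fixed exponent such dualities were developed in \cite{ADS,AILP2}; here two exponents are involved, and compression and energy must be controlled separately. Other borrowed ideas are credited where they appear.

We do not treat $p=\infty$ or $BV$ functions. The density of $W^{1,p_1}\cap W^{1,p_2}$ in both spaces, which is required in \cite[Definition 3.1]{GN} but is not part of the statement of \cite[Theorem 3.9]{GN}, is obtained here only in the reflexive case.

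\section{Preliminaries}

\begin{quote}
\begin{center}\textbf{Standing notation}\end{center}
The exponents $p,p_0,p_1,p_2$ lie in $[1,\infty)$, and $q,q_0,q_1,q_2\in(1,\infty]$ are their conjugates. We write $|\mu|$ for the mass of a positive measure, $\|\mu\|$ for the total variation norm of a signed one, and $E^r:=\{\sfd(\cdot,E)\le r\}$.
\end{quote}

Throughout, $(\X,\sfd)$ is complete and separable and $\mm$ is a Borel measure that is finite on bounded sets. The space $L^p_{loc}(\mm)$ refers to integrability on bounded sets. For an absolutely continuous curve $\gamma\colon[0,1]\to\X$ we put $\e_t(\gamma):=\gamma_t$, $\int_\gamma g:=\int_0^1g(\gamma_t)|\dot\gamma_t|\,\d t$ and $\ell(\gamma):=\int_\gamma1$. The global and the pointwise Lipschitz constants of $f$ are $\Lip(f)$ and $\lip f$.

\subsection{Test plans and Sobolev classes}

A \emph{plan} is a finite Borel measure $\pi$ on $C([0,1],\X)$ concentrated on absolutely continuous curves contained in one bounded set $B$. We then say that $\pi$ \emph{lives in} $B$. Its compression $\Comp(\pi)$ is the least $M\in[0,\infty]$ with $(\e_t)_\sharp\pi\le M\mm$ for all $t$. For $q<\infty$ its energy is $\Ke_q(\pi):=\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\pi$.

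\begin{definition}[Test plans]
A plan $\pi$ is \emph{$q$-admissible} if $\Comp(\pi)<\infty$ and $|\dot\gamma_t|$ belongs to $L^q(\pi\otimes\d t)$. It is a \emph{$q$-test plan} if moreover $|\pi|=1$.
\end{definition}

Admissibility is preserved by finite sums, positive multiples, passage to smaller measures, time reversal, and restriction to a subinterval (rescaled to $[0,1]$). If the final marginal of one $q$-admissible plan is the initial marginal of another, the gluing lemma gives a $q$-admissible concatenation.

\begin{definition}[Sobolev classes]
A Borel function $f\colon\X\to\R$ belongs to $S^p_{loc}(\X)$ if there is a nonnegative $G\in L^p_{loc}(\mm)$, called a \emph{$p$-weak upper gradient}, such that for every $q$-test plan $\pi$
\begin{equation}\label{eq:wug}
|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma G\qquad\text{for $\pi$-a.e.\ }\gamma.
\end{equation}
The $\mm$-a.e.\ smallest such $G$ is $|Df|_p$. The Banach space $W^{1,p}(\X)$ consists of the $f\in S^p_{loc}(\X)$ with $f,|Df|_p\in L^p(\mm)$.
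\end{definition}

Test plans can be restricted to Borel sets of curves. Hence \eqref{eq:wug} may be required in integrated form only, and allowing unbounded supports changes nothing. For $p>1$ these are therefore the classes of \cite{GN}.

We use the following standard facts; see \cite{AGS,GP}, and \cite{AILP1} for a treatment including $p=1$. A function $G$ is a $p$-weak upper gradient of $f$ if and only if, for every $q$-test plan $\pi$ and $\pi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:curvewise}
f\circ\gamma\in W^{1,1}(0,1)\quad\text{and}\quad|(f\circ\gamma)'_t|\le G(\gamma_t)|\dot\gamma_t|\quad\text{for a.e.\ }t.
\end{equation}
The map $f\mapsto|Df|_p$ is subadditive and local, obeys the chain and Leibniz rules, and satisfies $|Df|_p\le\lip f$ for Lipschitz $f$. Finally, weak upper gradients are \emph{closed}: \eqref{eq:wug} passes to the limit if $f_n\to f$ $\mm$-a.e.\ and $G_n\to G$ in $L^p_{loc}(\mm)$.

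\begin{remark}\label{rem:red}
It suffices to check \eqref{eq:ind} for bounded $f$ with bounded support. Indeed, let $f$ be general and let $\pi$ be a $q_2$-test plan living in $B$. Put $f_k:=\chi\cdot((-k)\vee f\wedge k)$, where $\chi$ is Lipschitz, boundedly supported and equal to $1$ on $B$. Then $|Df_k|_{p_1}\in L^{p_2}(\mm)$ and $|Df_k|_{p_1}\le|Df|_{p_1}$ a.e.\ on $B$. Applying \eqref{eq:ind} to $f_k$ and letting $k\to\infty$ gives \eqref{eq:wug} for $f$ and $\pi$ with $G=\Lambda|Df|_{p_1}$.
\end{remark}

\subsection{Barycenters}

A plan $\sigma$ has \emph{barycenter} $b_\sigma\in L^1(\mm)$ if
\[
\iint_\gamma g\,\d\sigma(\gamma)=\int g\,b_\sigma\,\d\mm\qquad\text{for all Borel }g\ge0.
\]
Let $\pi$ be $q$-admissible and write $\int_0^1(\e_t)_\sharp\pi\,\d t=\tau\mm$. Then $\pi$ has a barycenter, which is $\tau$ times the conditional mean of $|\dot\gamma_t|$ given $\gamma_t$. So $b_\pi\in L^q(\mm)$, and for $q<\infty$ Jensen's inequality gives
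\begin{equation}\label{eq:jensen}
\int_{\{\tau>0\}}b_\pi^q\,\tau^{1-q}\,\d\mm\le\Ke_q(\pi).
\end{equation}
The next lemma goes in the other direction. Its method, reparametrization followed by an average over time shifts, comes from \cite[Sections 8 and 9]{ADS}.

\begin{lemma}\label{lem:shift}
Let $\sigma$ be a plan with barycenter $b$ and with $(\e_i)_\sharp\sigma=r_i\mm$, $r_i\in L^\infty(\mm)$, for $i=0,1$. Let $v\colon\X\to[c,\infty)$ be Borel, with $c>0$. Then there is a plan $\hat\sigma$ with barycenter $b$ such that $|\dot\gamma_t|\in\{0,v(\gamma_t)\}$ for $\hat\sigma\otimes\d t$-a.e.\ $(\gamma,t)$ and
\begin{equation}\label{eq:shift}
(\e_t)_\sharp\hat\sigma=\Big((1-t)r_0+\frac bv+tr_1\Big)\mm\quad\forall t\in[0,1],\qquad
\Ke_q(\hat\sigma)=\int b\,v^{q-1}\,\d\mm\quad\forall q<\infty.
\end{equation}
Consequently, if $q\in(1,\infty]$, $b\in L^q(\mm)$ and $f\in S^p_{loc}(\X)$ is bounded, then
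\begin{equation}\label{eq:bar}
\int f(\gamma_1)-f(\gamma_0)\,\d\sigma\le\int|Df|_p\,b\,\d\mm.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\gamma\colon[0,\ell(\gamma)]\to\X$ be the arc-length parametrization of $\gamma$. The function $s\mapsto\int_0^s1/v(\tilde\gamma_r)\,\d r$ is Lipschitz with a.e.\ positive derivative, so it has an absolutely continuous inverse on an interval $[0,T_\gamma]$. Composing $\tilde\gamma$ with this inverse gives a curve $\hat\gamma$ of speed $v(\hat\gamma_r)$, for which $\int_0^{T_\gamma}g(\hat\gamma_r)\,\d r=\int_\gamma g/v$. Extend $\hat\gamma$ to $\R$ by constants.

Let $\hat\sigma$ be the image of $\d\sigma(\gamma)\,\d s$, restricted to $\{-1<s<T_\gamma\}$, under $(\gamma,s)\mapsto(\hat\gamma_{s+t})_{t\in[0,1]}$. For fixed $t$, the parameter $s+t$ covers $(t-1,0)$, $(0,T_\gamma)$ and $(T_\gamma,T_\gamma+t)$. These intervals give the three terms of the marginal. Only the middle one contributes to the barycenter and to the energy, which yields the remaining formulas.

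For \eqref{eq:bar} take $v:=b\vee1$. Then $\hat\sigma$ is $q$-admissible, and the difference of its end marginals is $(r_1-r_0)\mm$.
\end{proof}

\section{Independence and relative interpolation}

In this section $1\le p_1<p_2<\infty$ and $\Lambda\ge1$. In the proofs we abbreviate $p:=p_2$ and $q:=q_2$, so that $1<q<q_1\le\infty$.

\subsection{The Relative interpolation property (RIP)}

\begin{definition}[Relative interpolation property]\label{def:rip}
The space $\X$ satisfies $\RIP_\Lambda(p_1,p_2)$ if for every bounded set $B$ there is a constant $C$ with the following property. For every $q_2$-test plan $\pi$ living in $B$ and every $\eps>0$, there is a $q_1$-test plan $\eta$ such that
\begin{equation}\label{eq:rip}
\begin{gathered}
\|(\e_i)_\sharp\eta-(\e_i)_\sharp\pi\|\le\eps\quad\text{for }i=0,1,\\
\Comp(\eta)\le C\,\Comp(\pi)+\eps,\qquad\Ke_{q_2}(\eta)\le\Lambda^{q_2}\Ke_{q_2}(\pi)+\eps.
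\end{gathered}
\end{equation}
\end{definition}

\begin{remark}
The (BIP) implies $\RIP_1(p_1,p_2)$. Take for $\eta$ the $W_{q_2}$-optimal plan that it provides between the end marginals of $\pi$. This is an $\infty$-test plan, and its energy is at most that of $\pi$ by optimality. In Definition \ref{def:rip}, by contrast, $\eta$ need not be optimal or consist of geodesics, and nothing is asked of measures that no test plan joins.
\end{remark}

\begin{proposition}\label{prop:suff}
$\RIP_\Lambda(p_1,p_2)$ implies $\Ind_\Lambda(p_1,p_2)$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:red} we may assume that $f$ is bounded and $G:=|Df|_{p_1}\in L^p(\mm)$.

\noindent\textsc{Step 1}. We claim that every $q$-test plan $\pi$ satisfies
\begin{equation}\label{eq:holder}
\Big|\int f(\gamma_1)-f(\gamma_0)\,\d\pi\Big|\le\Lambda\Big(\iint_0^1G^p(\gamma_t)\,\d t\,\d\pi\Big)^{1/p}\Ke_q(\pi)^{1/q}.
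\end{equation}
Put $\mu_t:=(\e_t)_\sharp\pi$, $F(t):=\int f\,\d\mu_t$ and $M:=C\,\Comp(\pi)+1$. Given $\delta>0$, choose a bounded Lipschitz $g\ge0$ with $\|G^p-g\|_{L^1(\mm)}\le\delta$. If $\eta$ is a $q_1$-test plan with $\Comp(\eta)\le M$, then \eqref{eq:wug}, H\"older's inequality and the bound $g(\gamma_t)\le g(\gamma_0)+\Lip(g)\ell(\gamma)$ give
\[
\Big|\int f(\gamma_1)-f(\gamma_0)\,\d\eta\Big|\le\Big(M\delta+\int g\,\d(\e_0)_\sharp\eta+\Lip(g)\Ke_q(\eta)^{1/q}\Big)^{1/p}\Ke_q(\eta)^{1/q}.
\]
The restriction of $\pi$ to $[\frac kn,\frac{k+1}n]$ has energy $n^{1-q}E_k$, where $E_k:=\iint_{k/n}^{(k+1)/n}|\dot\gamma_t|^q\,\d t\,\d\pi$. Apply \eqref{eq:rip} to this restriction and let $\eps\to0$:
\[
\big|F(\tfrac{k+1}n)-F(\tfrac kn)\big|\le\Lambda\Big(M\delta+\int g\,\d\mu_{k/n}+\Lambda\Lip(g)n^{-1/p}\Ke_q(\pi)^{1/q}\Big)^{1/p}n^{-1/p}E_k^{1/q}.
\]
Sum over $k$ with H\"older's inequality and let $n\to\infty$. Since $t\mapsto\int g\,\d\mu_t$ is continuous, we obtain
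\[
|F(1)-F(0)|\le\Lambda\Big(M\delta+\int_0^1\!\!\int g\,\d\mu_t\,\d t\Big)^{1/p}\Ke_q(\pi)^{1/q}.
\]
Letting $\delta\to0$ proves \eqref{eq:holder}.

\noindent\textsc{Step 2}. Apply \eqref{eq:holder} to the restriction of $\pi$ to a Borel set $\Gamma$ of curves and to a dyadic interval $[s,t]$. By Young's inequality, for every rational $\lambda>0$,
\[
\Big|\int_\Gamma f(\gamma_t)-f(\gamma_s)\,\d\pi\Big|\le\Lambda\int_\Gamma\int_s^t\frac{\lambda^pG^p(\gamma_r)}p+\frac{|\dot\gamma_r|^q}{q\lambda^q}\,\d r\,\d\pi.
\]
As $\Gamma$ is arbitrary, the same inequality holds between the integrands $\pi$-a.e. Optimizing in $\lambda$, we find that $\pi$-a.e.\ $\gamma$ satisfies, for all dyadic intervals,
\[
|f(\gamma_t)-f(\gamma_s)|\le\Lambda\Big(\int_s^tG^p(\gamma_r)\,\d r\Big)^{1/p}\Big(\int_s^t|\dot\gamma_r|^q\,\d r\Big)^{1/q}.
\]
Let $A_n$ denote averaging over the dyadic intervals of length $2^{-n}$. Summing over these intervals gives
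\[
|f(\gamma_1)-f(\gamma_0)|\le\Lambda\int_0^1\big(A_n(G^p\circ\gamma)\big)^{1/p}\big(A_n|\dot\gamma|^q\big)^{1/q}\,\d r.
\]
For $\pi$-a.e.\ $\gamma$ the two factors converge to $G\circ\gamma$ in $L^p(0,1)$ and to $|\dot\gamma|$ in $L^q(0,1)$. Hence $\Lambda G$ is a $p$-weak upper gradient of $f$.
\end{proof}

\subsection{Necessity of the (RIP)}

Fix a Borel function $\omega\colon\X\to(0,1]$ that is bounded away from zero on bounded sets and satisfies $\int\omega\,\d\mm\le1$. We first produce plans with the right barycenter.

\begin{lemma}\label{lem:dual}
Assume $\Ind_\Lambda(p_1,p_2)$. Let $\pi$ be a $q_2$-test plan, and let $r_0,r_1\in L^1(\mm)$ be nonnegative with $(r_1-r_0)\mm=(\e_1)_\sharp\pi-(\e_0)_\sharp\pi$. Then for every $\delta>0$ there is a $q_1$-admissible plan $\sigma$ such that, for $i=0,1$,
\[
(\e_i)_\sharp\sigma\le r_i\mm,\qquad\|(\e_i)_\sharp\sigma-r_i\mm\|\le\delta,\qquad
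\int\big((b_\sigma-\Lambda b_\pi)^+\big)^{q_2}\omega^{1-q_2}\,\d\mm\le\delta^{q_2}.
\]
\end{lemma}

\begin{proof}
\textsc{Step 1}. Let $\mathcal K\subset L^1(\mm)\times L^1(\mm)\times L^q(\omega^{1-q}\mm)$ be the convex cone of triples $(r_0',r_1',\beta)$ such that $r_i'\mm=(\e_i)_\sharp\sigma$ and $\beta\ge b_\sigma$ for some $q_1$-admissible $\sigma$, possibly zero. It suffices to show that $(r_0,r_1,\Lambda b_\pi)$ lies in the closure of $\mathcal K$. Indeed, multiplying $\sigma$ by $\prod_{i=0,1}(1\wedge r_i/r_i')(\gamma_i)$ enforces $(\e_i)_\sharp\sigma\le r_i\mm$, lowers the barycenter, and removes a mass of at most $\sum_i\|r_i'-r_i\|_{L^1(\mm)}$.

Suppose that the triple is not in the closure. Under the pairing $\int G\beta\,\d\mm$, the dual of $L^q(\omega^{1-q}\mm)$ is $L^p(\omega\mm)\subset L^p_{loc}(\mm)$. By the Hahn--Banach theorem there are $\varphi,\psi\in L^\infty(\mm)$ and $G\in L^p(\omega\mm)$ such that $\int\varphi r_0'-\psi r_1'+G\beta\,\d\mm\ge0$ on $\mathcal K$, while
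\begin{equation}\label{eq:sep}
\int\psi r_1-\varphi r_0\,\d\mm>\Lambda\int G\,b_\pi\,\d\mm.
\end{equation}
Taking $\sigma=0$ shows that $G\ge0$.

Let $\mathcal F$ be the family of Borel functions $g$ such that
\[
g(\gamma_1)\le\varphi(\gamma_0)+\int_\gamma G\qquad\sigma\text{-a.e., for every $q_1$-admissible }\sigma.
\]
Restricting plans to Borel sets of curves shows that $\psi\in\mathcal F$. Plans of constant curves show that $g\le\varphi$ a.e.\ for all $g\in\mathcal F$. The essential supremum $f$ of $\mathcal F$ is the supremum of a countable subfamily. Hence $f\in\mathcal F$ and $\psi\le f\le\varphi$ a.e.

\noindent\textsc{Step 2}. We claim that $G$ is a $p_1$-weak upper gradient of $f$. If not, then after a restriction and possibly a time reversal we find a nonzero $q_1$-admissible $\sigma$ and $c\in\R$ with
\[
f(\gamma_0)<c<f(\gamma_1)-\int_\gamma G\qquad\sigma\text{-a.e.}
\]
Choose $\kappa>0$ and a Borel set $A$ with $\mm(A)>0$ and $\kappa\mm|_A\le(\e_0)_\sharp\sigma$. Then $f<c$ a.e.\ on $A$.

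Let $\sigma'$ be any $q_1$-admissible plan whose curves end in $A$. After multiplying it by a small constant we have $(\e_1)_\sharp\sigma'\le(\e_0)_\sharp\sigma$, so $\sigma'$ can be concatenated with a plan smaller than $\sigma$. Since $f\in\mathcal F$, almost every concatenated pair $(\gamma',\gamma)$ satisfies
\[
c<f(\gamma_1)-\int_\gamma G\le\varphi(\gamma'_0)+\int_{\gamma'}G.
\]
Therefore the function equal to $c$ on $A$ and to $f$ elsewhere belongs to $\mathcal F$. This contradicts the maximality of $f$ and proves the claim.

By $\Ind_\Lambda(p_1,p_2)$, the function $\Lambda G$ is then a $p$-weak upper gradient of $f$. Thus
\[
\int\psi r_1-\varphi r_0\,\d\mm\le\int f\,(r_1-r_0)\,\d\mm=\int f(\gamma_1)-f(\gamma_0)\,\d\pi\le\Lambda\int G\,b_\pi\,\d\mm,
\]
which contradicts \eqref{eq:sep}.
\end{proof}

Lemma \ref{lem:dual} bounds neither the compression nor the energy of $\sigma$, and some of its curves may be very long. If the marginals of $\pi$ are comparable to each other, their common mass can serve as a relay, so that each particle travels only part of a curve. This is in the spirit of the construction of Dacorogna and Moser \cite{DM}.

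\begin{lemma}\label{lem:relay}
Assume $\Ind_\Lambda(p_1,p_2)$. Let $\theta\ge1$ and let $\pi$ be a $q_2$-test plan with $(\e_s)_\sharp\pi\le\theta\,(\e_t)_\sharp\pi$ for all $s,t\in[0,1]$. Then for every $\eps>0$ there is a $q_1$-test plan $\eta$ satisfying \eqref{eq:rip} with $C=1$ and with $\theta^{q_2-1}\Lambda^{q_2}$ in place of $\Lambda^{q_2}$.
\end{lemma}

\begin{proof}
Write $(\e_t)_\sharp\pi=\rho_t\mm$, let $\tau$ be as in \eqref{eq:jensen}, and put $\beta:=\tau/\theta$. Then $\beta\le\rho_0\wedge\rho_1$. Given $\delta>0$, apply Lemma \ref{lem:dual} with $r_i:=\rho_i-\beta$ to get a plan $\sigma$ with end marginals $r_i'\mm$. Then apply Lemma \ref{lem:shift} to $\sigma$ with
\[
v:=\delta\vee\frac{b_\sigma}{\beta+\delta\omega}.
\]
We have $b_\sigma/v\le\beta+\delta\omega$. Since $b_\sigma\in L^{q_1}(\mm)$ has bounded support, we also have $v\le\delta+c\,b_\sigma$ for some constant $c$. So $\hat\sigma$ is $q_1$-admissible.

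Let $\eta'$ be the sum of $\hat\sigma$ and the plan of constant curves with distribution $(\beta-b_\sigma/v)^+\mm$. By \eqref{eq:shift}, its density at time $t$ is
\[
(1-t)r_0'+tr_1'+\beta\vee\frac{b_\sigma}v\le(1-t)\rho_0+t\rho_1+\delta\omega.
\]
Hence $\Comp(\eta')\le\Comp(\pi)+\delta$, and $\|(\e_i)_\sharp\eta'-\rho_i\mm\|\le2\delta$ for $i=0,1$.

For the energy, use $b_\sigma\le\Lambda b_\pi+(b_\sigma-\Lambda b_\pi)^+$, the inequalities of H\"older and Minkowski, and \eqref{eq:jensen}:
\[
\begin{split}
\Ke_q(\eta')&\le\delta^{q-1}\int b_\sigma\,\d\mm+\int b_\sigma^q\,(\beta+\delta\omega)^{1-q}\,\d\mm\\
&\le\delta^{q-1}\Big(\Lambda\int b_\pi\,\d\mm+\delta\Big)+\Big(\Lambda\theta^{1/p}\Ke_q(\pi)^{1/q}+\delta^{1/q}\Big)^q.
\end{split}
\]
For $\delta$ small enough, $\eta:=\eta'/|\eta'|$ has the required properties.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
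Let $(\X,\sfd,\mm)$ be a metric measure space, $1\le p_1<p_2<\infty$ and $\Lambda\ge1$. The following are equivalent:
\begin{itemize}
\item[\rm i)] $\Ind_\Lambda(p_1,p_2)$ holds;
\item[\rm ii)] $\RIP_\Lambda(p_1,p_2)$ holds;
\item[\rm iii)] $\RIP_\Lambda(p_1,p_2)$ holds with $C=1$ for every bounded set.
\end{itemize}
In particular, the conclusion of \cite[Theorem 3.9]{GN} holds on $\X$ if and only if $\X$ satisfies $\RIP_1(p_1,p_2)$ for all $1<p_1<p_2<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:mono}, the conclusion of \cite[Theorem 3.9]{GN} amounts to $\Ind_1(p_1,p_2)$ for all $1<p_1<p_2<\infty$. In view of Proposition \ref{prop:suff}, it remains to show that i) implies iii). Let $\pi$ be a $q$-test plan with marginals $\mu_t$.

\noindent\textsc{Step 1}. Suppose first that for some $L$
\begin{equation}\label{eq:slow}
\mu_s\le e^{L|t-s|}\mu_t\qquad\forall s,t\in[0,1].
\end{equation}
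Let $\pi_1,\dots,\pi_n$ be the restrictions of $\pi$ to the intervals $[\frac{k-1}n,\frac kn]$, so that $n^{q-1}\sum_k\Ke_q(\pi_k)=\Ke_q(\pi)$. Apply Lemma \ref{lem:relay} to each of them, with $\theta=e^{L/n}$ and error $\delta<1/n$, to obtain $\eta_1,\dots,\eta_n$.

We have $\|(\e_1)_\sharp\eta_k-(\e_0)_\sharp\eta_{k+1}\|\le2\delta$. By the gluing lemma there are random curves $\gamma^k$ with laws $\eta_k$ such that $\gamma^k_1=\gamma^{k+1}_0$ for all $k<n$ on an event of probability at least $1-n\delta$. Condition on this event and concatenate the curves. The resulting law $\eta$ is a $q_1$-test plan, its end marginals are within $(2n+1)\delta$ of $\mu_0$ and $\mu_1$, and
\[
\Comp(\eta)\le\frac{\Comp(\pi)+\delta}{1-n\delta},\qquad
\Ke_q(\eta)\le\frac{e^{(q-1)L/n}\Lambda^q\Ke_q(\pi)+n^q\delta}{1-n\delta}.
\]
Choosing $n$ large and then $\delta$ small gives \eqref{eq:rip} with $C=1$.

\noindent\textsc{Step 2}. For general $\pi$, extend its curves to $\R$ by constants. Given $a>0$, let $\xi$ be an independent real random variable with density $(2a^2)^{-1}e^{-|\xi|/a^2}$, and let $\pi^a$ be the law of
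\[
t\mapsto\gamma_{(1+2a)t-a+\xi}.
\]
The marginals of $\pi^a$ are averages of those of $\pi$ against translates of this density. They therefore satisfy \eqref{eq:slow} with $L=(1+2a)/a^2$, and $\Comp(\pi^a)\le\Comp(\pi)$. Moreover $\Ke_q(\pi^a)\le(1+2a)^{q-1}\Ke_q(\pi)$. The endpoints of the curve are unchanged when $|\xi|\le a$, which has probability $1-e^{-1/a}$. So it suffices to apply Step 1 to $\pi^a$ with $a$ small.
\end{proof}

\subsection{The role of the constant $\Lambda$}

The second part of the next statement is analogous to the self-improvement, in \cite{ES}, of a comparison between $\lip f$ and $|Df|_p$ to an equality.

\begin{theorem}\label{thm:lambda}
Let $1\le p_1<p_2<\infty$. The following are equivalent:
\begin{itemize}
\item[\rm i)] every $f\in W^{1,p_1}(\X)$ with $f,|Df|_{p_1}\in L^{p_2}(\mm)$ lies in $W^{1,p_2}(\X)$;
\item[\rm ii)] $\Ind_\Lambda(p_1,p_2)$, or equivalently $\RIP_\Lambda(p_1,p_2)$, holds for some $\Lambda<\infty$.
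\end{itemize}
If these conditions hold, $p_1>1$ and $W^{1,p_1}(\X)$ is reflexive, then $\Ind_1(p_1,p_2)$ holds and $W^{1,p_1}(\X)\cap W^{1,p_2}(\X)$ is dense in both spaces.
\end{theorem}

\begin{proof}
\textsc{Step 1}. Clearly ii) implies i). Assume i), and put $\|\cdot\|_*:=\|\cdot\|_{L^{p_1}}+\|\cdot\|_{L^{p_2}}$. The functions in i) form a space $\mathcal V$ with norm $\|f\|_*+\||Df|_{p_1}\|_*$. It is complete, because weak upper gradients are subadditive and closed. By the closed graph theorem, the inclusion $\mathcal V\to W^{1,p_2}(\X)$ has finite norm $C$.

Take $f\in\mathcal V$ and a boundedly supported Lipschitz $\chi\ge0$, and put $f_n:=\chi\cdot{\rm dist}(f,\frac1n\Z)$. Then $|f_n|\le\chi/n$. By the chain and Leibniz rules, $|Df_n|_{p_i}$ differs from $\chi|Df|_{p_i}$ by at most $\frac1n\lip\chi$ for $i=1,2$. Letting $n\to\infty$ gives
\[
\|\chi|Df|_{p_2}\|_{L^{p_2}}\le C\,\|\chi|Df|_{p_1}\|_*.
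\]
Let $\chi$ decrease to $\one_E$, where $E$ is compact and $\mm(E)\le1$. H\"older's inequality then yields
\[
\int_E|Df|_{p_2}^{p_2}\,\d\mm\le(2C)^{p_2}\int_E|Df|_{p_1}^{p_2}\,\d\mm.
\]
So $|Df|_{p_2}\le2C|Df|_{p_1}$ a.e.\ outside the atoms of $\mm$. On atoms both sides vanish by locality. Now ii) follows from Remark \ref{rem:red}.

\noindent\textsc{Step 2}. Let $p_1>1$, let $W^{1,p_1}(\X)$ be reflexive and take $f\in W^{1,p_1}(\X)$. By density in energy \cite{AGS,AILP1}, there are boundedly supported Lipschitz functions $f_n$ with $f_n\to f$ and $\lip f_n\to|Df|_{p_1}$ in $L^{p_1}(\mm)$. By Mazur's lemma, convex combinations $g_n$ of $(f_k)_{k\ge n}$ converge to $f$ in $W^{1,p_1}(\X)$. The same combinations $G_n$ of the $\lip f_k$ satisfy $\lip g_n\le G_n\to|Df|_{p_1}$. If $f\in\mathcal V$, then
\[
|Df|_{p_2}\le|Dg_n|_{p_2}+|D(f-g_n)|_{p_2}\le G_n+\Lambda|D(f-g_n)|_{p_1},
\]
and the right-hand side tends to $|Df|_{p_1}$ in $L^{p_1}(\mm)$. This proves $\Ind_1(p_1,p_2)$. The $g_n$ give the density in $W^{1,p_1}(\X)$, and multiplication by cut-off functions gives the density in $W^{1,p_2}(\X)$.
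\end{proof}

The space $W^{1,p}(\X)$ is reflexive for every $p>1$ if $(\X,\sfd)$ is metrically doubling \cite{ACM} or has finite Hausdorff dimension \cite{ES}. On such spaces, independence in the strong sense of \cite[Definition 3.1]{GN} therefore holds if and only if each pair $1<p_1<p_2<\infty$ satisfies $\RIP_\Lambda(p_1,p_2)$ for some $\Lambda$. In particular, it is a bi-Lipschitz invariant there.

\section{A criterion for all exponents}

\subsection{The Partial interpolation property (PIP)}

The next condition involves no given test plan and treats all pairs of exponents at once. An \emph{$h$-matching in $B$} is a nonzero measure $\alpha$ concentrated on $\{(x,y)\in B\times B:\sfd(x,y)\le h\}$ whose marginals $\alpha_0,\alpha_1$ are at most $\mm$.

\begin{definition}[Partial interpolation property]\label{def:pip}
The space $\X$ satisfies $\PIP_\Lambda(p_0)$ if for every bounded closed set $B$ there are a constant $C$ and a set $H\subset(0,1)$ with $\inf H=0$ such that the following holds. For every $h\in H$ and every $h$-matching $\alpha$ in $B$, there is a plan $\sigma$, concentrated on curves of length at most $\Lambda h$, with
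\[
(\e_i)_\sharp\sigma\le\alpha_i\quad\text{for }i=0,1,\qquad|\sigma|\ge\frac{|\alpha|}C,\qquad\|b_\sigma\|_{L^{q_0}(\mm)}\le Ch\,|\alpha|^{1/q_0}.
\]
\end{definition}

For $p_0=1$ the last condition reads $b_\sigma\le Ch$. The plan $\sigma$ need not respect the pairing given by $\alpha$, and it may lose most of the mass. We compensate for both by cutting $f$ into layers, as in Maz'ya's truncation method.

\begin{lemma}\label{lem:weak}
Assume $\PIP_\Lambda(p_0)$ and let $B,C,H$ be as above. Let $f\in S^{p_0}_{loc}(\X)$, $G:=|Df|_{p_0}$, $h\in H$ and $Q_h(x,y):=|f(y)-f(x)|/h$. Let $\alpha$ be an $h$-matching in $B$ with $\alpha_0$ concentrated on a closed set $E$. Then for all $\lambda,\eps>0$
\begin{equation}\label{eq:weak}
\alpha\big(\{Q_h>\Lambda\lambda+2\eps\}\big)\le2\Big(2+\frac{\Lambda\lambda}\eps\Big)\Big(\frac{C^2}\eps\Big)^{p_0}\int_{E^{\Lambda h}}\big((G-\lambda)^+\big)^{p_0}\,\d\mm.
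\end{equation}
Moreover, for $p>p_0$ there is $C'=C'(C,\Lambda,p_0,p)$ such that
\begin{equation}\label{eq:strong}
\int Q_h^p\,\d\alpha\le C'\int G^p\,\d\mm.
\end{equation}
\end{lemma}

\begin{proof}
Put $J:=(\Lambda\lambda+\eps)h$ and, for $k\in\Z$, $s_k:=k\eps h$ and $A_k:=\{s_k<f<s_k+J\}$. Let $\alpha^k$ be the restriction of $\alpha$ to
\[
\{(x,y):\ s_{k-1}<f(x)\le s_k,\ \ f(y)-f(x)>J+\eps h\}.
\]
If $\alpha^k\ne0$, let $\sigma^k$ be the plan that Definition \ref{def:pip} assigns to it. Almost every curve of $\sigma^k$ starts in $\{f\le s_k\}$, ends in $\{f\ge s_k+J\}$ and stays in $E^{\Lambda h}$. Apply \eqref{eq:bar} to $s_k\vee f\wedge(s_k+J)$, whose minimal weak upper gradient is $G\one_{A_k}$:
\[
J|\sigma^k|\le\int_{A_k}G\,b_{\sigma^k}\,\d\mm\le\lambda\Lambda h|\sigma^k|+Ch\,|\alpha^k|^{1/q_0}\|(G-\lambda)^+\|_{L^{p_0}(A_k\cap E^{\Lambda h})}.
\]
Since $J-\lambda\Lambda h=\eps h$ and $|\sigma^k|\ge|\alpha^k|/C$, it follows that
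\[
|\alpha^k|\le\Big(\frac{C^2}\eps\Big)^{p_0}\int_{A_k\cap E^{\Lambda h}}\big((G-\lambda)^+\big)^{p_0}\,\d\mm.
\]
Each point lies in at most $2+\Lambda\lambda/\eps$ of the sets $A_k$. Summing over $k$ and repeating the argument for $-f$ gives \eqref{eq:weak}.

With $\eps=\lambda$, \eqref{eq:weak} bounds $\alpha(\{Q_h>(\Lambda+2)\lambda\})$ by a constant times $\lambda^{-p_0}\int_{\{G>\lambda\}}G^{p_0}\,\d\mm$. Multiplying by $\lambda^{p-1}$ and integrating in $\lambda$ gives \eqref{eq:strong}.
\end{proof}

\begin{theorem}\label{thm:pip}
$\PIP_\Lambda(p_0)$ implies $\Ind_\Lambda(p_1,p_2)$ for all $p_0\le p_1<p_2<\infty$. In particular, if $\PIP_\Lambda(1)$ holds for every $\Lambda>1$, then $\Ind_1(p_1,p_2)$ holds for all $1\le p_1<p_2<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:mono} we may take $p_1=p_0$. Write $p:=p_2$ and $q:=q_2$. By Remark \ref{rem:red} we may assume that $f$ is bounded and $G:=|Df|_{p_0}\in L^p(\mm)$. Let $\pi$ be a $q$-test plan living in a bounded closed set $B$, with barycenter $b$ and end marginals $\rho_0\mm,\rho_1\mm$. Below, $h$ tends to $0$ in $H$.

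\noindent\textsc{Step 1}. Extend the arc-length parametrization $\tilde\gamma$ of each curve to $\R$ by constants. Let $\zeta_h$ be the image of $\d\pi(\gamma)\,\d s$, restricted to $\{-h<s<\ell(\gamma)\}$, under $(\gamma,s)\mapsto(\tilde\gamma_s,\tilde\gamma_{s+h})$. Its marginals are $(b+h\rho_0)\mm$ and $(b+h\rho_1)\mm$. The identity
\[
h\big(f(\gamma_1)-f(\gamma_0)\big)=\int_{-h}^{\ell(\gamma)}f(\tilde\gamma_{s+h})-f(\tilde\gamma_s)\,\d s
\]
gives
\begin{equation}\label{eq:tele}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\le\int Q_h\,\d\zeta_h.
\end{equation}
Put $\beta:=b+\rho_0+\rho_1\in L^1\cap L^q(\mm)$ and $u(x,y):=\beta(x)\vee\beta(y)$. Both marginals of $\zeta_h$ are at most $\beta\mm$, so $u^{-1}\zeta_h$ is an $h$-matching in $B$.

\noindent\textsc{Step 2}. Fix $\eps>0$ and let $S_h:=\{(x,y):Q_h(x,y)>\Lambda G(x)+(\Lambda+2)\eps\}$. We claim that $\zeta_h(S_h)\to0$. Given $\delta>0$, choose finitely many compact sets $E_j\subset B\cap\{(j-1)\eps\le G<j\eps\}$ that cover $B$ up to a set of $\beta\mm$-measure at most $\delta$. On $S_h\cap(E_j\times B)$ we have $Q_h>\Lambda j\eps+2\eps$. Apply \eqref{eq:weak}, with $\lambda=j\eps$, to the restriction of $u^{-1}\zeta_h$ to $E_j\times B$. For every $N>0$ we get
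\[
\zeta_h(S_h)\le\delta+2\int_{\{\beta>N\}}\beta\,\d\mm+N\sum_jc_j\int_{E_j^{\Lambda h}}\big((G-j\eps)^+\big)^{p_0}\,\d\mm,
\]
with $c_j$ independent of $h$. The last integrals tend to $0$, because $E_j$ is closed and the integrand vanishes on it. Letting $h\to0$, then $N\to\infty$ and $\delta\to0$, proves the claim.

\noindent\textsc{Step 3}. By H\"older's inequality and \eqref{eq:strong}, for every $N>0$,
\[
\begin{split}
\int_{S_h}Q_h\,\d\zeta_h&\le\Big(\int Q_h^p\,u^{-1}\,\d\zeta_h\Big)^{1/p}\Big(\int_{S_h}u^{q-1}\,\d\zeta_h\Big)^{1/q}\\
&\le\Big(C'\int G^p\,\d\mm\Big)^{1/p}\Big(N^{q-1}\zeta_h(S_h)+2\int_{\{\beta>N\}}\beta^q\,\d\mm\Big)^{1/q}.
\end{split}
\]
So $\int_{S_h}Q_h\,\d\zeta_h\to0$ by Step 2. Together with \eqref{eq:tele} and the definition of $S_h$, this yields
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\le\int\big(\Lambda G+(\Lambda+2)\eps\big)\,b\,\d\mm.
\]
As $\eps$ and $\pi$ are arbitrary, $\Lambda G$ is a $p$-weak upper gradient of $f$.
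\end{proof}

\subsection{Spaces with the (PIP)}

\begin{corollary}\label{cor:one}
Suppose that for every bounded set $B$ there is a constant $C$ with the following property. For every $M$, any two probability measures $\mu_0,\mu_1\le M\mm$ concentrated on $B$ are the end marginals of a probability measure $\pi$ on constant speed curves with
\[
(\e_t)_\sharp\pi\le CM\mm\quad\forall t\in[0,1],\qquad\int\ell\,\d\pi\le W_\infty(\mu_0,\mu_1).
\]
Then $\Ind_1(p_1,p_2)$ holds for all $1\le p_1<p_2<\infty$. The hypothesis is satisfied as soon as the condition defining the (BIP) holds for one transport exponent $r\in[1,\infty]$.
\end{corollary}

\begin{proof}
Given $\Lambda>1$ and an $h$-matching $\alpha$ in $B$, apply the hypothesis to $\mu_i:=\alpha_i/|\alpha|$ with $M:=1/|\alpha|$. Since $W_\infty(\mu_0,\mu_1)\le h$, Markov's inequality shows that $\sigma:=|\alpha|\,\pi|_{\{\ell\le\Lambda h\}}$ has mass at least $(1-1/\Lambda)|\alpha|$. Moreover $b_\sigma\le C\Lambda h$. Thus $\PIP_\Lambda(1)$ holds, and Theorem \ref{thm:pip} applies. Finally, a $W_r$-optimal plan of geodesics has $\int\ell\,\d\pi\le W_r(\mu_0,\mu_1)\le W_\infty(\mu_0,\mu_1)$.
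\end{proof}

Long geodesics are also discarded, for a different purpose, in \cite{NRV}. We recall that Rajala \cite{R} proved the condition defining the (BIP) for $r=2$ on every ${\rm CD}(K,\infty)$ space, with $C=e^{K^-D^2/12}$ when the union of the supports has diameter at most $D$. So these spaces fall under Corollary \ref{cor:one}.

\begin{remark}
The criterion also covers spaces with a global doubling condition and a global weak $(1,1)$-Poincar\'e inequality. By \cite{DEKS,FO}, there are then $\Lambda$ and $C$ such that any two points $x,y$ are joined by a probability measure $\sigma_{xy}$ on curves of length at most $\Lambda\sfd(x,y)$, with barycenter at most $C(R_x+R_y)$. Here $R_x(z):=\sfd(x,z)/\mm(B_{\sfd(x,z)}(x))$. Summing over dyadic annuli gives $\int_{\{\sfd(\cdot,z)\le\Lambda h\}}R_x(z)\,\d\mm(x)\le C'h$. After a measurable selection, $\sigma:=\int\sigma_{xy}\,\d\alpha$ therefore verifies $\PIP_\Lambda(1)$. Theorems \ref{thm:pip} and \ref{thm:lambda} then recover the independence proved in \cite{Ch,KKST} for exponents larger than $1$.
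\end{remark}

\section{Two counterexamples}

Both constructions use weights that are small on short intervals, as in \cite{DS}. Fix $\bar p\in(1,\infty)$, and for $j\ge1$ put $\eps_j:=2^{-j-2}$ and $\delta_j:=\eps_j^{\bar p-1}$. Whenever $1\le p_1<\bar p<p_2<\infty$,
\begin{equation}\label{eq:rates}
\eps_j^{1-p_1}\delta_j\to0\qquad\text{and}\qquad\sum_j\eps_j\delta_j^{1-q_2}<\infty.
\end{equation}
Let $w_j\colon\R\to[\delta_j,1]$ be continuous and $1$-periodic, equal to $\delta_j$ on $[0,\eps_j]$ and to $1$ outside $[-\frac12\eps_j,\frac32\eps_j]+\Z$. Let $\phi_j$ be the $1$-periodic Lipschitz function with $\phi_j(0)=0$, $\phi_j'=1-1/\eps_j$ on $(0,\eps_j)$ and $\phi_j'=1$ on $(\eps_j,1)$. Note that $|\phi_j|\le1$.

\subsection{Bi-Lipschitz changes of the distance}

\begin{theorem}\label{thm:bilip}
There is a proper geodesic space $(\X,\sfd,\mm)$ that satisfies $\PIP_\Lambda(1)$ for every $\Lambda>1$, hence $\Ind_1$ for all pairs of exponents, and has the following property. For every $L>1$ there are a distance $\sfd_L$ with $\sfd/L\le\sfd_L\le\sfd$ and a Lipschitz function $f$ such that, on $(\X,\sfd_L,\mm)$ and for $p_1<\bar p<p_2$,
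\[
|Df|_{p_1}\le\frac{2L}{L+1}<L\le|Df|_{p_2}\qquad\text{on a set of positive measure.}
\]
\end{theorem}

\begin{proof}
\textsc{Step 1}. Let $Y_j:=\R/a_j\Z$ carry the probability measure $\mm_j$ proportional to $w_j(y/a_j)\,\d y$. The lengths $a_j$ are chosen inductively, starting from $a_1:=1$. Given $a_1,\dots,a_n$, pick an integer $N_n\ge2$ such that the density of $\mm_1\otimes\dots\otimes\mm_n$ varies by a factor of at most $2$ on every box with sides $a_j/N_n$. Then put
\[
h_n:=\frac{a_n}{8nN_n},\qquad a_{n+1}:=\frac{\delta_{n+1}h_n}n.
\]
The sequence $(a_j)$ decreases to $0$, and $a_j/\delta_j\le h_n/n$ for $j>n$.

Let $\X:=\R\times\prod_jY_j$, with coordinates $(t,y_1,y_2,\dots)$, the supremum distance $\sfd$ and $\mm:=\Leb^1\otimes\bigotimes_j\mm_j$. The flow of $\dot y=1/w_j(y/a_j)$ on $Y_j$ preserves $\mm_j$, has speed at most $1/\delta_j$ and is periodic with period at most $a_j$.

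\noindent\textsc{Step 2}. We verify the (PIP). Fix $\Lambda'\in(1,2]$ and let $\alpha$ be an $h$-matching in a bounded set, with $h:=h_n$. Let $P$ be the projection onto $\X_n:=\R\times Y_1\times\dots\times Y_n$. Then $\bar\alpha:=(P\times P)_\sharp\alpha$ is an $h$-matching for $P_\sharp\mm$.

Divide each $Y_j$, $j\le n$, into $N_n$ equal arcs. This divides $\X_n$ into cells. If the divisions are rotated at random, a given point is within $2h$ of the boundary of its cell with probability at most $\sum_{j\le n}4hN_n/a_j\le\frac12$. So for some rotation at least half of the mass of $\bar\alpha$ has its first point farther than $2h$ from the boundary of its cell $U$. Call $\bar\alpha^U$ the part of this mass that lies in $U$.

Identify $U$ with a subset of $(\R^{n+1},\|\cdot\|_\infty)$. With the Lebesgue measure, this normed space is ${\rm CD}(0,\infty)$ by a theorem of Cordero-Erausquin, Sturm and Villani \cite[concluding chapter]{V}. Join the marginals of $\bar\alpha^U$ by Rajala's plan, for which $C=1$, and keep the curves of length at most $\Lambda'h$, as in Corollary \ref{cor:one}. They stay in $U$. Summing over the cells gives a plan on $\X_n$ with end marginals at most $P_\sharp\alpha_i$, mass at least $\frac12(1-1/\Lambda')|\alpha|$ and barycenter at most $4h$. Lift it to $\X$ by keeping the other coordinates constant in time, with independent law $\mm':=\bigotimes_{j>n}\mm_j$.

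Next, start from $\alpha_i$ and run the flow of each $Y_j$, $j>n$, for an independent and uniformly distributed fraction of its period, rescaled to unit time. This is a plan from $\alpha_i$ to $P_\sharp\alpha_i\otimes\mm'$ with compression at most $1$ and speed at most $h/n$. Concatenate a part of this plan for $i=0$, the lifted plan, and a reversed part of this plan for $i=1$. The result has the mass of the lifted plan, end marginals at most $\alpha_i$, lengths at most $(\Lambda'+2/n)h$ and barycenter at most $6h$. Hence $\PIP_\Lambda(1)$ holds for every $\Lambda>1$.

\noindent\textsc{Step 3}. Let $T_s$ be the isometry of $\X$ that adds $s$ to every coordinate, and define
\[
\sfd_L(x,x'):=\inf_{s\in\R}\Big(\sfd(T_sx,x')+\frac{|s|}L\Big).
\]
This is a distance, and $\sfd/L\le\sfd_L\le\sfd$ because $\sfd(x,T_sx)=|s|$. From now on gradients refer to $\sfd_L$, and $f$ is the coordinate $t$.

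The flow given by $\dot t=1$, $\dot y_j=1/w_j(y_j/a_j)$ preserves $\mm$ and has $\sfd$-speed at most $v:=\sup_j1/w_j(y_j/a_j)$. By \eqref{eq:rates},
\[
\int v^{q_2}\,\d\bigotimes_j\mm_j\le1+3\sum_j\eps_j\delta_j^{1-q_2}<\infty.
\]
So the flow lines issuing from the restriction of $\mm$ to a bounded set form a $q_2$-admissible plan. At a Lebesgue point $r$ of $v\circ\gamma$ with $v(\gamma_r)=1$ we have
\[
\sfd(T_s\gamma_r,\gamma_{r+s})\le\int_r^{r+s}(v\circ\gamma-1)=o(s)\qquad\text{as }s\downarrow0.
\]
The $\sfd_L$-speed there is thus at most $1/L$, while $(f\circ\gamma)'=1$. By \eqref{eq:curvewise}, $|Df|_{p_2}\ge L$ a.e.\ on $\{v=1\}$. This set has positive measure, since $\prod_j(1-3\eps_j)>0$.

\noindent\textsc{Step 4}. Put $c:=\frac{L-1}{L+1}$ and $f_j:=t-c\,a_j\phi_j(y_j/a_j)$, so that $f_j\to f$ uniformly. Outside the set $I_j:=\{y_j/a_j\in[0,\eps_j]\}$, the function $f_j$ is locally equal to $t-cy_j$ plus a constant. For $x\notin I_j$, $x'$ near $x$ and $s$ small, we therefore have
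\[
|f_j(x')-f_j(x)|\le(1+c)\,\sfd(T_sx,x')+(1-c)|s|=\frac{2L}{L+1}\Big(\sfd(T_sx,x')+\frac{|s|}L\Big).
\]
Moreover $f_j$ is $L/\eps_j$-Lipschitz for $\sfd_L$. Hence $\lip f_j\le\frac{2L}{L+1}+L\eps_j^{-1}\one_{I_j}$. Since $\mm_j([0,a_j\eps_j])\le2\eps_j\delta_j$, the last term tends to $0$ in $L^{p_1}_{loc}(\mm)$ by \eqref{eq:rates}. By closedness, $|Df|_{p_1}\le\frac{2L}{L+1}$.
\end{proof}

The space $(\X,\sfd_L,\mm)$ satisfies $\PIP_\Lambda(1)$ for every $\Lambda>L$, because an $h/L$-matching for $\sfd_L$ is an $h$-matching for $\sfd$. So $\Lambda$ cannot be replaced by $1$ in the conclusion of Theorem \ref{thm:pip}, and reflexivity cannot be dropped from Theorem \ref{thm:lambda}.

\subsection{The Poincar\'e inequality without doubling}

\begin{theorem}\label{thm:poinc}
There are a proper geodesic space $(\X,\sfd,\mm)$, with $\mm$ of full support, and a constant $C$ such that
\begin{equation}\label{eq:poinc}
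\int_B|u-u_B|\,\d\mm\le Cr\int_B\lip u\,\d\mm
\end{equation}
for every ball $B$ of radius $r$ and every Lipschitz $u$, where $u_B$ is the mean of $u$ on $B$. Yet there is a Lipschitz function $f$ such that, for $p_1<\bar p<p_2$,
\[
|Df|_{p_1}=0\quad\text{and}\quad|Df|_{p_2}=1\qquad\text{on a set of positive measure.}
\]
In particular, both conditions of Theorem \ref{thm:lambda} fail for these exponents.
\end{theorem}

\begin{proof}
Let $Z:=\prod_{k\ge1}\R/\frac4k\Z$, with the supremum distance $\sfd_Z$ and the Haar probability measure $\nn$. Let $\nu$ be the standard probability measure on the middle-thirds Cantor set $\mathcal C$. It satisfies $\nu(I)\le C|I|^{1/2}$ for every interval $I$; in this proof $C$ denotes varying absolute constants. Choose $a_j\downarrow0$ with $\Leb^1(\mathcal C^{a_j})\le\delta_j$, and put $w(x):=\inf_jw_j(x/a_j)$. Define
\[
\X:=\R^2\times Z,\qquad\sfd:=|x-x'|+|y-y'|+\sfd_Z(z,z'),\qquad\mm:=\big(\Leb^2+(w\Leb^1)\otimes\nu\big)\otimes\nn.
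\]

\noindent\textsc{Step 1}. We compute the gradients of $f:=x$ on $A:=\R\times\mathcal C\times Z$. By \eqref{eq:rates}, $w^{1-q_2}$ is locally integrable. So $w>0$ a.e., and $\mm(A)>0$. A primitive of $w$ conjugates the translations of $\R$ to a flow that preserves $w\Leb^1$ and has speed $1/w\in L^{q_2}_{loc}(w\Leb^1)$. Letting it act on $x$ gives $q_2$-admissible plans in $A$ along which $(f\circ\gamma)'=|\dot\gamma|>0$. Hence $|Df|_{p_2}=1$ a.e.\ on $A$.

Let $\chi_j\colon\R\to[0,1]$ be $2/a_j$-Lipschitz, equal to $1$ on $\mathcal C^{a_j/2}$ and to $0$ outside $\mathcal C^{a_j}$. The functions $f_j:=x-\chi_j(y)\,a_j\phi_j(x/a_j)$ converge uniformly to $f$. With $I_j:=a_j([0,\eps_j]+\Z)$ they satisfy
\[
\lip f_j\le3\cdot\one_{\X\setminus A}+\eps_j^{-1}\one_{I_j}(x)\one_{\mathcal C^{a_j}}(y).
\]
On a bounded set, the $p_1$-th power of the last term has integral $O(\eps_j^{1-p_1}\delta_j)$ for both parts of $\mm$. By \eqref{eq:rates} and closedness, $|Df|_{p_1}=0$ a.e.\ on $A$.

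\noindent\textsc{Step 2}. We reduce \eqref{eq:poinc} to a weighted inequality in the plane. Translate the coordinates, together with $w$ and $\nu$, so that $B$ is centred at the origin. Put $\varrho:=|x|+|y|$. The fibre of $B$ over $(x,y)$ is the ball $Z_s\subset Z$ of radius $s=r-\varrho$. Its measure is
\[
W(x,y):=V(r-\varrho),\qquad\text{where}\quad V(s):=\prod_k\Big(1\wedge\frac{ks}2\Big).
\]
The function $V$ is Lipschitz and $V(0)=0$. For a.e.\ $s$ we have $V'(s)/V(s)=\#\{k:k<2/s\}/s$, which is nonincreasing in $s$ and at least $s^{-2}$ when $s\le1$.

Let $F(x,y)$ and $g(x,y)$ be the means of $u$ and of $\lip u$ on the fibre. Then $F(x,y)$ is the expectation of $u\big(x,y,((s\wedge\frac2k)\xi_k)_k\big)$, where the $\xi_k$ are independent and uniform in $(-1,1)$. The argument of $u$ is a $2$-Lipschitz function of $(x,y)$. So $F$ is Lipschitz, and $|\nabla F|:=|\partial_xF|\vee|\partial_yF|\le2g$ a.e.

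Up to a null set, $Z_s$ is a product of intervals of length $2s$ and circles of length at most $2s$. It is thus the image of a product of circles of length at most $4s$ under a $1$-Lipschitz folding map that preserves the normalized measures. Averaging the upper gradient inequality over the translations of that product shows that the mean of $|u-F|$ on the fibre is at most $2sg$. Hence $\int_B|u-F|\,\d\mm\le2r\int_B\lip u\,\d\mm$.

Put $\bar\nu:=\Leb^1+\nu$. The planar factor of $\mm$ lies between $\Leb^2$ and $\Leb^1\otimes\bar\nu$. So it remains to find a constant $c$ such that $\Phi:=|F-c|$ satisfies
\begin{equation}\label{eq:base}
\iint\Phi\,W\,\d x\,\d\bar\nu(y)\le Cr\iint|\nabla F|\,W\,\d x\,\d y.
\end{equation}
Here and below, $W$ is extended by $0$ to $\{\varrho\ge r\}$.

\noindent\textsc{Step 3}. We prove \eqref{eq:base}. Put $\psi:=V'(r-\varrho)$ on $\{\varrho<r\}$. The ratio $\psi/W$ is nondecreasing in $\varrho$ and tends to $\infty$ as $\varrho\to r$. So there is $\varrho_0\in(0,r)$ such that, almost everywhere,
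\[
\psi/W\ge2/\varrho\quad\text{if }\varrho>\varrho_0,\qquad\psi/W\le2/\varrho_0\quad\text{if }\varrho<\varrho_0.
\]
In particular, $W$ varies by a factor of at most $e^2$ on the square $D:=\{\varrho<\varrho_0\}$. Let $c$ be the Lebesgue mean of $F$ on $D$.

The Lipschitz vector field $\mathbf v:=\frac W{\varrho\vee\varrho_0}\,(x,y)$ vanishes on $\{\varrho=r\}$. Its divergence is $W/\varrho-\psi\le-\psi/2$ outside $D$, and at most $2W/\varrho_0$ in $D$. Therefore
\[
\psi\le-2\,{\rm div}\,\mathbf v+\frac6{\varrho_0}W\one_D.
\]
Multiply by $\Phi$, integrate by parts, and use the Euclidean Poincar\'e inequality on $D$. This gives $\iint\Phi\psi\,\d x\,\d y\le C\iint|\nabla F|W\,\d x\,\d y$. Integrating $\partial_y(\Phi W)$ over $\{y>0\}$, we deduce
\begin{equation}\label{eq:trace}
\int\Phi(x,0)W(x,0)\,\d x\le C\iint|\nabla F|\,W\,\d x\,\d y.
\end{equation}

Next, for $y\ge0$ we have
\begin{equation}\label{eq:tail}
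\int_y^\infty W(x,y')\,\d\bar\nu(y')\le Cr\,W(x,y).
\end{equation}
For $r\le1$ this follows from $W(x,y')\le e^{-(y'-y)/r^2}W(x,y)$, because intervals of length $r^2$ have $\bar\nu$-measure at most $Cr$. For $r>1$ it follows from the monotonicity of $W$ and $\bar\nu([0,r])\le2r$.

Finally, multiply the inequality $\Phi(x,y')\le\Phi(x,0)+\int_0^{y'}|\partial_yF|\,\d y$ by $W(x,y')$ and integrate over $\{y'>0\}$ with respect to $\d x\,\d\bar\nu(y')$. Fubini's theorem, \eqref{eq:tail} and \eqref{eq:trace} bound the result by the right-hand side of \eqref{eq:base}. The half-plane $\{y'<0\}$ is treated in the same way.
\end{proof}

\end{document}
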